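\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\title{Short null vectors in Narain lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11H55, 11E12, 11F27, 05D05, 81T40}

\begin{document}

\begin{abstract}
The scalar gap of a Narain lattice of charge $c$ is half the squared length of its shortest null vector. The known upper bounds for it are quadratic in $c$, while the known examples give linear growth. We prove that linear growth is correct, and that this remains true inside dense subsets. Every set of density $\delta$ in a Narain lattice of charge $c\ge3$ has a null difference of squared length $O(c\,\delta^{-2/(c-2)})$. For split quadratic forms of rank $2c$ and discriminant at most $e^{c^2}$, this gives the optimal dependence on the rank in Schlickewei's theorem on small zeros. The proof unfolds a theta series with characteristics. A separate argument with polynomials shows that the scalar gap is less than $c$ for all $c\ge4$, and at most $0.47c$ for large $c$.
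\end{abstract}

\maketitle

\section{Introduction}

Let $n=p+q$, and write the vectors of the Euclidean space $\R^n=\R^p\oplus\R^q$ as $x=(x_L,x_R)$. Put
\begin{align*}
B(x,y):=x_L\cdot y_L-x_R\cdot y_R,\qquad Q(x):=\tfrac12B(x,x).
\end{align*}
A lattice $\Lambda\subset\R^n$ of full rank is an \emph{even lattice of signature $(p,q)$} if $Q(\Lambda)\subset\Z$. Its \emph{discriminant} is the positive integer $D:=\covol(\Lambda)^2$. We call $x$ a \emph{null vector} if $x\ne0$ and $Q(x)=0$. A basic question in the geometry of numbers asks how long the shortest null vector of $\Lambda$ can be.

For fixed rank, this question goes back to Cassels \cite{Cas} and to Birch and Davenport \cite{BD}. Schlickewei \cite{Sch} obtained smaller exponents for forms of large Witt index. His method is to find a totally isotropic sublattice of small covolume and to apply Minkowski's theorem to it. Versions with explicit constants were given by Gaudron and R\'emond \cite{GR}.

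The dependence on the rank is already of interest when $p=q=c$ and $D=1$. Such a lattice is a \emph{Narain lattice of charge $c$}, and it defines a conformal field theory of $c$ compact free bosons \cite{Nar}. A vector $x\in\Lambda$ labels a primary field of spin $Q(x)$ and dimension $|x|^2/2$. The \emph{scalar gap} is
\begin{align*}
\Delta_{\mathrm{sc}}(\Lambda):=\min\big\{\tfrac12|x|^2:x\in\Lambda\text{ is null}\big\}.
\end{align*}
It is half of Bavard's isotropic Hermite invariant \cite{Bav}. Let $S(c)$ be its supremum over the Narain lattices of charge $c$.

If the spin is unrestricted, Minkowski's theorem gives a nonzero vector of dimension $O(c)$. Afkhami-Jeddi, Cohn, Hartman and Tajdini \cite{ACHT} showed by averaging that some Narain lattices have no nonzero vector of dimension below $(1+o(1))c/(2\pi e)$. Bounding the gap at spin zero is harder. The problem was studied for general theories by Collier, Lin, Wang and Yin \cite{CLWY}, and for free bosons by Benjamin and Chang \cite{BC}, who derived numerical bounds from a crossing equation for the scalars.

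The closest earlier result is due to Mehra \cite[Theorem 7.2]{Meh}. By an exchange argument for maximal isotropic sublattices, he proved that $2S(c)\le(\gamma_c')^2$, where $\gamma'_c$ is the Berg\'e--Martinet constant. He also showed that equality holds for $5\le c\le8$. Since $\gamma_c'$ has order $c$, the best estimates known to us are
\begin{align}\label{eq:known}
\Big(\frac1{2\pi e}+o(1)\Big)c\le S(c)=O(c^2).
\end{align}
In a sublattice of index $N$, the same method gives a null vector with
\begin{align}\label{eq:known-N}
|x|^2\le\gamma_c^2N^{2/c},
\end{align}
where $\gamma_c$ is Hermite's constant. The constant is again quadratic in $c$.

We first state our general result. Upper densities are taken along balls centered at the origin.

\begin{theorem}\label{th:dense}
There is an absolute constant $C$ with the following property. Let $\Lambda$ be a Narain lattice of charge $c\ge3$, and let $X\subset\Lambda$ have upper density $\delta>0$. Then $X-X$ contains a null vector $x$ with
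\begin{align}\label{eq:dense}
|x|^2\le C\,c\,\delta^{-2/(c-2)}.
\end{align}
\end{theorem}

Taking $X=\Lambda$, we see that the lower bound in \eqref{eq:known} has the right order. In this case we can give small explicit constants.

\begin{theorem}\label{th:gap}
Let $\Lambda$ be a Narain lattice of charge $c$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $c\ge4$, then $\Delta_{\mathrm{sc}}(\Lambda)<c$.
\item If $c$ exceeds an absolute constant, then $\Delta_{\mathrm{sc}}(\Lambda)\le0.47c$.
\end{enumerate}
\end{theorem}

The explicit argument also applies to other signatures, and it allows exponentially large discriminants.

\begin{theorem}\label{th:signature}
Let $\Lambda$ be an even lattice of signature $(p,q)$, rank $n\ge1$ and discriminant
\begin{align*}
D\le\Big(\frac35\Big)^n\binom nq.
\end{align*}
Then $\Lambda$ contains a null vector $x$ with $|x|^2<2n$.
\end{theorem}

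The next corollary expresses Theorem \ref{th:dense} in terms of small zeros. An even lattice of signature $(c,c)$ is \emph{split} if it has a totally isotropic sublattice of rank $c$.

\begin{corollary}\label{co:split}
Let $c\ge3$, and let $C$ be as in Theorem \ref{th:dense}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every split even lattice of signature $(c,c)$ and discriminant $D$ has a null vector with $|x|^2\le C\,c\,D^{1/(c-2)}$. If $D\le e^{c^2}$, this is at most $e^6C\,c\,D^{1/c}$.
\item There is an absolute constant $C'>0$ such that, whenever $8\mid c$ and $j$ is a positive integer, some split even lattice of signature $(c,c)$ and discriminant $D=j^{2c}$ has $|x|^2\ge C'c\,D^{1/c}$ for every null vector $x$.
\end{enumerate}
\end{corollary}

\section{Outline}\label{sec:outline}

The bound \eqref{eq:known-N} uses Hermite's constant twice: once to find an isotropic sublattice, and once to find a vector in it. We give two ways to avoid the second loss. Throughout, $\ee(t):=e^{2\pi it}$ and $t_+:=\max(t,0)$.

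The first way is combinatorial. Let $m$ be a prime power, and let $K$ be the product of two balls of radius $\sqrt{m/2}$. Differences of points of $K$ satisfy $|Q|<m$, so the equation $Q=0$ becomes a congruence modulo $m$. The method of Frankl and Wilson \cite{FW} then shows that a set of lattice points in a translate of $K$ with no null difference has roughly at most $\binom{n+m}n$ elements. On the other hand, Blichfeldt's principle \cite{Bli} gives a translate with at least $\vol(K)/\sqrt D$ lattice points. For Narain lattices the second number is the larger one when $m/n$ lies in a suitable interval. This is worked out in Section \ref{sec:poly}, and it leads to Theorems \ref{th:gap} and \ref{th:signature}.

The comparison fails when $m/n$ is large, so sparse sets require a second way. As in the work of Kamae and Mend\`es France \cite{KM} on difference sets, we look for nonnegative weights on the null vectors whose Fourier transform is large at the origin and almost nonnegative everywhere. We obtain them by coupling the theta series of $\Lambda$ to one more hyperbolic plane and unfolding. This operation is standard in the theory of theta lifts; see Borcherds \cite[Sections 5 and 7]{Bor}. We cut the integral at height one. The Fourier transform then takes the form
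\begin{align*}
(\text{a sum of nonnegative terms})+(\text{an integral over a compact set}).
\end{align*}
This identity is Theorem \ref{th:unfold}.

For stable lattices, the compact part is controlled by the reverse Minkowski theory of Regev and Stephens-Davidowitz \cite{RS}. In Section \ref{sec:stable} we recall the required bound and reduce the general case to the stable one. The results of the introduction are proved in Section \ref{sec:proofs}.

\section{Sets without null differences}\label{sec:poly}

In this section, $\Lambda$ is an even lattice of signature $(p,q)$, rank $n$ and discriminant $D$, and $m>1$ is a power of a prime $\ell$. Put
\begin{align*}
r(n,m):=\binom{n+m-1}n+\binom{n+m-2}n.
\end{align*}

\subsection{Frankl and Wilson}

The following lemma uses the modular argument of \cite{FW}. The space of polynomials in it is the one used for few-distance sets; see Blokhuis \cite{Blo}.

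\begin{lemma}\label{le:FW}
Let $Y\subset\Lambda$ be a finite set such that $0<|Q(x-y)|<m$ for all distinct $x,y\in Y$. Then $|Y|\le r(n,m)$.
\end{lemma}

\begin{proof}
Let $P(t):=\binom{t-1}{m-1}$, so that $P(0)=\pm1$. Since $tP(t)=m\binom tm$, the prime $\ell$ divides $P(t)$ for every integer $t$ not divisible by $m$. Hence the integer matrix $\big(P(Q(x-y))\big)_{x,y\in Y}$ is congruent modulo $\ell$ to plus or minus the identity. It is therefore nonsingular, and the polynomials
\begin{align*}
y\longmapsto P\big(Q(x)-B(x,y)+Q(y)\big)\qquad(x\in Y)
\end{align*}
are linearly independent over $\R$.

These polynomials lie in $\sum_{i+j\le m-1}Q^jH_i$, where $H_i$ is the space of forms of degree $i$ in $n$ variables. If $j\ge1$ and $i+j\le m-2$, then $Q^jH_i$ is contained in the summand $Q^{j-1}H_{i+2}$. So the sum is spanned by the $H_i$ with $i\le m-1$ and the $Q^{m-1-i}H_i$ with $i\le m-2$. The dimensions of these spaces add up to $r(n,m)$.
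\end{proof}

\subsection{Averaging over translates}

Define
\begin{align*}
K:=\{x\in\R^n:|x_L|^2<m/2,\ |x_R|^2<m/2\},\qquad\Omega:=\frac{\vol(K)}{r(n,m)}.
\end{align*}

\begin{theorem}\label{th:count}
We have
\begin{align}\label{eq:count}
1+\sum_{\substack{w\in\Lambda\\ w\text{ null}}}\Big(1-\frac{|w|^2}{4m}\Big)_+^{n/2}\ge\frac{\Omega}{\sqrt D}.
\end{align}
In particular, if $\Omega^2>D$, then $\Lambda$ has a null vector with $|w|^2<4m$.
\end{theorem}

\begin{proof}
For $z\in\R^n$, let $Y_z:=\Lambda\cap(z+K)$. All $x,y\in Y_z$ satisfy $|Q(x-y)|<m$. Join two points of $Y_z$ when their difference is null. By Lemma \ref{le:FW}, this graph has independence number at most $r(n,m)$. Tur\'an's theorem then gives at least $|Y_z|^2/r(n,m)$ ordered pairs $(x,y)\in Y_z^2$ with $Q(x-y)=0$, the diagonal included. Integrating over $z\in\R^n/\Lambda$ and using the Cauchy--Schwarz inequality, we get
\begin{align*}
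\sum_{\substack{w\in\Lambda\\Q(w)=0}}\vol\big(K\cap(K+w)\big)\ge\frac1{r(n,m)}\int_{\R^n/\Lambda}|Y_z|^2\,dz\ge\frac{\vol(K)^2}{r(n,m)\sqrt D}.
\end{align*}
If $Q(w)=0$, then $|w_L|^2=|w_R|^2=|w|^2/2$. Thus $K\cap(K+w)$ lies in a product of two balls of squared radius $(m/2-|w|^2/8)_+$. Dividing by $\vol(K)$ gives \eqref{eq:count}.
\end{proof}

\subsection{Numerical estimates}

For $0<\alpha<1$, let
\begin{align*}
\beta(\alpha):=\frac{\pi e\,\alpha^{1+2\alpha}}{(1+\alpha)^{2+2\alpha}}.
\end{align*}
The function $\log\beta$ is concave, since its second derivative is $(\alpha-1)/(\alpha^2(1+\alpha))$. Direct evaluation gives
\begin{align}\label{eq:beta}
\beta(\tfrac2{15})>0.5005,\qquad\beta(\tfrac16)>0.545,\qquad\beta(\tfrac14)>0.61,\qquad\beta(\tfrac12)>0.63.
\end{align}

\begin{lemma}\label{le:Omega}
Let $n\ge4$, $\alpha=m/n$ and $\kappa=m/(n+m)$. Then
\begin{align*}
\Omega^2\ge\frac{2\beta(\alpha)^n}{\kappa(1+\kappa)^2\sqrt n}\binom nq.
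\end{align*}
\end{lemma}

\begin{proof}
The duplication formula and the inequality $\Gamma(s+\frac12)\le\sqrt s\,\Gamma(s)$ give
\begin{align*}
\Gamma(k/2+1)^2\le2^{-k}k!\sqrt{\pi(k+1)/2}.
\end{align*}
We apply this with $k=p$ and $k=q$, and then use Stirling's bounds \cite{Rob}:
\begin{align*}
\vol(K)^2\ge\frac{4}{\pi(n+2)}\frac{(\pi m)^n}{n!}\binom nq\ge\frac{4e^{-1/(12n)}(\pi e\alpha)^n}{\pi(n+2)\sqrt{2\pi n}}\binom nq.
\end{align*}
Stirling's bounds also give
\begin{align*}
r(n,m)\le\kappa(1+\kappa)\binom{n+m}n\le\frac{\kappa(1+\kappa)}{\sqrt{2\pi n\kappa}}\bigg(\frac{(1+\alpha)^{1+\alpha}}{\alpha^\alpha}\bigg)^n.
\end{align*}
The claim follows because $\frac8{\sqrt{2\pi}}\cdot\frac n{n+2}e^{-1/(12n)}>2$ for $n\ge4$.
\end{proof}

\section{Stable Narain lattices}\label{sec:stable}

\subsection{Gaussian sums}

The covolume of a sublattice is measured in its real span, and the zero lattice has covolume $1$. A lattice of covolume $1$ is \emph{stable} if every sublattice has covolume at least $1$.

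Regev and Stephens-Davidowitz \cite[Section 6]{RS} proved that a stable lattice of rank $n$ has covering radius $O(L_n\sqrt n)$, where $L_n$ is the largest isotropic constant of a symmetric convex body of dimension at most $n$. Klartag and Lehec \cite{KL} proved that $L_n$ is bounded. Together these results give the following statement. See also Letwin, Reis and Rothvoss \cite{LRR} for another approach to reverse Minkowski inequalities.

\begin{theorem}[Regev--Stephens-Davidowitz, Klartag--Lehec]\label{th:cover}
There is an absolute constant $C_1$ such that every stable lattice of rank $n$ has covering radius at most $C_1\sqrt n$.
\end{theorem}

\begin{corollary}\label{co:gauss}
There is an absolute constant $A\ge1$ such that, for every stable lattice $\Lambda\subset\R^{2c}$, every $z\in\R^{2c}$ and every $v\ge1/4$,
\begin{align*}
\sum_{x\in\Lambda}e^{-\pi v|x+z|^2}\le A^c.
\end{align*}
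\end{corollary}

\begin{proof}
The Voronoi cell $V$ has volume $1$, and $|x+z+y|^2\le2|x+z|^2+4C_1^2c$ for $y\in V$. The sum is therefore at most
\begin{equation*}
e^{\pi C_1^2c/2}\sum_{x\in\Lambda}\int_Ve^{-\pi|x+z+y|^2/8}\,dy=\big(8e^{\pi C_1^2/2}\big)^c.\qedhere
\end{equation*}
\end{proof}

\subsection{A stable quotient}

Let $\Lambda$ be a Narain lattice of charge $c$, and put $J(x_L,x_R):=(x_L,-x_R)$. Then $J\Lambda$ is the Euclidean dual of $\Lambda$. For a sublattice $W$, write
\begin{align*}
W^\perp:=\{x\in\Lambda:B(x,W)=0\}.
\end{align*}

\begin{lemma}\label{le:stable}
If every totally isotropic sublattice of $\Lambda$ has covolume at least $1$, then $\Lambda$ is stable.
\end{lemma}

\begin{proof}
It suffices to treat a primitive sublattice $W$. The lattice $JW^\perp$ consists of the vectors of the Euclidean dual that are perpendicular to $W$. Hence $\covol(W^\perp)=\covol(W)$. The sublattice $W_0:=W\cap W^\perp$ is primitive and totally isotropic, and $W+W^\perp$ has finite index in $W_0^\perp$. By the submodularity of the covolume \cite{Gra},
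\begin{align*}
\covol(W)^2&\ge\covol(W_0)\covol(W+W^\perp)\\
&\ge\covol(W_0)\covol(W_0^\perp)=\covol(W_0)^2\ge1.\qedhere
\end{align*}
\end{proof}

Only finitely many sublattices of $\Lambda$ have covolume at most $1$. We may therefore choose a totally isotropic sublattice $I$ of least covolume, with all ranks allowed. It is primitive, and $\covol(I)\le1$. Let $k$ be its rank and $I_\R$ its real span, and let $U$ be the Euclidean orthogonal complement of $I_\R\oplus JI_\R$.

The space $U$ is invariant under $J$ and has signature $(c-k,c-k)$. Moreover, $I^\perp$ spans $I_\R\oplus U$. For $x\in I^\perp$, we write $x=x'+x''$ with $x'\in I_\R$ and $x''\in U$. Then
\begin{align}\label{eq:split}
Q(x)=Q(x''),\qquad|x|^2=|x'|^2+|x''|^2.
\end{align}
The vectors $x''$ form a Narain lattice $\Lambda_1\cong I^\perp/I$ of charge $c-k$. The preimage in $I^\perp$ of a totally isotropic sublattice $W\subset\Lambda_1$ is totally isotropic and has covolume $\covol(I)\covol(W)$. The choice of $I$ forces $\covol(W)\ge1$. Thus $\Lambda_1$ is stable by Lemma \ref{le:stable}.

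\subsection{Positive definite functions}

For $\delta>0$, we call a function $\varphi$ on a lattice \emph{$\delta$-admissible} if $\varphi\ge0$, $\varphi(0)=1$, and $\varphi-\delta$ is positive definite. This forces $\delta\le1$.

\begin{lemma}\label{le:descent}
Let $\varphi$ be $\delta$-admissible on $\Lambda$, and let $R>0$. Suppose that $\varphi(x)=0$ for all nonzero $x\in I$ with $|x|\le R\sqrt c$. Then there is a $\delta R^k$-admissible function $\varphi_1$ on $\Lambda_1$ with the following property. If $\varphi_1(w)>0$, then some $x\in I^\perp$ satisfies
\begin{align*}
x''=w,\qquad|x'|\le R\sqrt c,\qquad\varphi(x)>0.
\end{align*}
\end{lemma}

\begin{proof}
In orthonormal coordinates on $I_\R$, let $\psi(y):=\prod_{i=1}^k(1-|y_i|/R)_+$. This function is positive definite, has integral $R^k$, and vanishes for $|y|>R\sqrt c$. Put
\begin{align*}
\varphi_1(w):=\sum_{\substack{x\in I^\perp\\x''=w}}\varphi(x)\psi(x').
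\end{align*}
Then $\varphi_1\ge0$, the hypothesis gives $\varphi_1(0)=1$, and the stated property is clear.

It remains to show that $\varphi_1-\delta R^k$ is positive definite. The product $g(x):=(\varphi(x)-\delta)\psi(x')$ is positive definite on $I^\perp$ and has finite support on each coset of $I$. Its sum over cosets is then positive definite on $\Lambda_1$. To see this, test $g$ on points $x_i+z$, with $z$ in a large box in $I$ and coefficients independent of $z$. Divide by the size of the box and let the box grow.

Next, $\Psi(y):=\sum_{z\in I}\psi(y+z)$ is continuous on $I_\R/I$. It has nonnegative Fourier coefficients and mean $R^k/\covol(I)\ge R^k$. So $\Psi-R^k$ is positive definite, and so is its pullback by the homomorphism $x''\mapsto x'+I$. Since
\begin{align*}
\varphi_1(x'')-\delta R^k=\sum_{z\in I}g(x+z)+\delta\big(\Psi(x')-R^k\big),
\end{align*}
the proof is complete.
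\end{proof}

\section{Unfolding theta series}\label{sec:theta}

In this section, $\Lambda$ is a stable Narain lattice of charge $c\ge3$, $\xi\in\R^{2c}$ and $\rho>0$. We repeatedly use the bound $\sum_{d\ne0}e^{-\pi sd^2}\le s^{-1/2}$ for $s>0$.

\subsection{Theta series with characteristics}

For $\tau=u+iv$ with $v>0$, let $G_\tau(x):=e^{-\pi v|x|^2}\ee(uQ(x))$. For $(a,b)\in\Z^2$, define
\begin{align*}
F_{(a,b)}(\tau):=v^{c/2}e^{-\pi\rho^2|a\tau+b|^2/v}\sum_{x\in\Lambda}G_\tau(x+a\xi)\,\ee\big(b\,\sigma(a,x)\big),
\end{align*}
where $\sigma(a,x):=B(x,\xi)+aQ(\xi)$. Notice that
\begin{align}\label{eq:shift}
Q(x+a\xi)=Q(x)+a\,\sigma(a,x).
\end{align}
The next lemma is a case of the transformation law of Siegel's theta function; compare \cite[Theorem 4.1]{Bor}.

\begin{lemma}\label{le:modular}
For $\gamma\in\mathrm{SL}_2(\Z)$, we have $F_{(a,b)}(\gamma\tau)=F_{(a,b)\gamma}(\tau)$.
\end{lemma}

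\begin{proof}
By \eqref{eq:shift}, $F_{(a,b)}(\tau+1)=F_{(a,a+b)}(\tau)$. With respect to the pairing $B$, the lattice $\Lambda$ is self-dual and the Fourier transform of $G_\tau$ is $|\tau|^{-c}G_{-1/\tau}$. Poisson summation therefore gives
\begin{align*}
\sum_{x\in\Lambda}G_\tau(x+a\xi)\,\ee\big(b\,\sigma(a,x)\big)=|\tau|^{-c}\sum_{y\in\Lambda}G_{-1/\tau}(y-b\xi)\,\ee\big(a\,\sigma(-b,y)\big).
\end{align*}
Hence $F_{(a,b)}(\tau)=F_{(-b,a)}(-1/\tau)$. This proves the claim for the two standard generators.
\end{proof}

\subsection{The positive part}

For $d\in\Z\setminus\{0\}$ and $x\in\Lambda$, put
\begin{align*}
h_\rho(d,x):=\int_0^1v^{c/2-2}e^{-\pi v|x|^2-\pi\rho^2d^2/v}\,dv.
\end{align*}
The exponential sum that we need is
\begin{align}\label{eq:T}
T(\rho,\xi):=\sum_{d\ne0}\ \sum_{\substack{x\in\Lambda\\Q(x)=0}}h_\rho(d,x)\,\ee\big(B(dx,\xi)\big).
\end{align}
It converges absolutely, since $\sum_{x\in\Lambda}e^{-\pi v|x|^2}=O(v^{-c})$ for $v\le1$. We compare it with
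\begin{align}\label{eq:M}
M(\rho,\xi):=\frac1\rho\sum_{(a,x,l)}\int_1^\infty v^{(c-3)/2}e^{-\pi vE_\rho(a,x,l)}\,dv.
\end{align}
Here the sum runs over the triples in $\Z\times\Lambda\times\Z$ with $a\ne0$ and $Q(x)+al=0$, and
\begin{align*}
E_\rho(a,x,l):=\rho^2a^2+|x+a\xi|^2+\rho^{-2}\big(l-\sigma(a,x)\big)^2.
\end{align*}
Every term of \eqref{eq:M} is positive. As $l$ is determined by $a$ and $x$, Corollary \ref{co:gauss} shows that $M(\rho,\xi)$ is a bounded function of $\xi$.

\begin{theorem}\label{th:unfold}
We have
\begin{align*}
|T(\rho,\xi)-M(\rho,\xi)|\le A^c\big(1+\sqrt2/\rho\big)^2.
\end{align*}
\end{theorem}

\begin{proof}
Let $d\omega=v^{-2}\,du\,dv$. Integration over $u$ selects the vectors with $Q(x)=0$, so
\begin{align*}
T(\rho,\xi)=\int_{|u|\le1/2,\ v\le1}\ \sum_{d\ne0}F_{(0,d)}\,d\omega.
\end{align*}
Let $\cF$ be the standard fundamental domain of $\mathrm{SL}_2(\Z)$. Let $\cF_0$ and $\cF_1$ be its parts with $v\le1$ and $v>1$, and let $\Gamma_\infty$ be the stabilizer of $\infty$. Up to integer translations and a set of measure zero, the domain of integration is the disjoint union of $\cF_0$ and the sets $\gamma\cF$, where $\Gamma_\infty\gamma$ runs over the nontrivial cosets. The corresponding vectors $(0,d)\gamma$ run once over the pairs $(a,b)$ with $a\ne0$. By Lemma \ref{le:modular},
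\begin{align}\label{eq:unfold}
T(\rho,\xi)=\int_{\cF_0}\sum_{(a,b)\ne(0,0)}F_{(a,b)}\,d\omega+\int_{\cF_1}\sum_{a\ne0}\sum_{b\in\Z}F_{(a,b)}\,d\omega.
\end{align}
All sums and integrals converge absolutely, because Corollary \ref{co:gauss} gives
\begin{align*}
|F_{(a,b)}(\tau)|\le A^cv^{c/2}e^{-\pi\rho^2|a\tau+b|^2/v}\qquad(\tau\in\cF).
\end{align*}

On $\cF_0$, we have $|a\tau+b|^2/v\ge(a^2+b^2)/2$. Also, $\omega(\cF_0)=\pi/3-1<1$. The first integral in \eqref{eq:unfold} is thus at most $A^c(1+\sqrt2/\rho)^2$ in absolute value.

In the second integral, we apply Poisson summation to $b$. With $\sigma=\sigma(a,x)$,
\begin{align*}
\sum_{b\in\Z}e^{-\pi\rho^2(au+b)^2/v}\ee(b\sigma)=\frac{\sqrt v}\rho\sum_{l\in\Z}e^{-\pi v(l-\sigma)^2/\rho^2}\ee\big(au(l-\sigma)\big).
\end{align*}
In view of \eqref{eq:shift}, it follows that
\begin{align*}
\sum_{b\in\Z}F_{(a,b)}(\tau)=\frac{v^{(c+1)/2}}\rho\sum_{x\in\Lambda}\sum_{l\in\Z}e^{-\pi vE_\rho(a,x,l)}\ee\big(u(Q(x)+al)\big).
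\end{align*}
Since $\cF_1=\{|u|\le1/2,\ v>1\}$, the second integral equals $M(\rho,\xi)$.
\end{proof}

\subsection{Halving the parameter}

The following estimates will let us discard the long vectors in \eqref{eq:T}.

\begin{lemma}\label{le:half}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\sum_{d\ne0}h_\rho(d,0)\le1/\rho$.
\item $h_\rho(d,x)\le2^{c/2}e^{-\pi\rho|dx|}h_{\rho/2}(d,x)$.
\item $M(\rho/2,\xi)\le2^c\big(M(\rho,\xi)+2A^c\rho^{-2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (i) is at most $\rho^{-1}\int_0^1v^{(c-3)/2}\,dv\le\rho^{-1}$.

For (ii), the inequality of arithmetic and geometric means gives
\begin{align*}
v|x|^2+\frac{\rho^2d^2}v\ge\rho|dx|+\frac v2|x|^2+\frac{(\rho/2)^2d^2}{v/2}.
\end{align*}
We then take $v/2$ as the variable of integration.

For (iii), we use $E_{\rho/2}\ge E_\rho/4$ and take $v/4$ as the variable. This gives
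\begin{align*}
M(\rho/2,\xi)\le\frac{2^c}\rho\sum_{(a,x,l)}\int_{1/4}^\infty v^{(c-3)/2}e^{-\pi vE_\rho(a,x,l)}\,dv.
\end{align*}
The range $v\ge1$ contributes $2^cM(\rho,\xi)$. By Corollary \ref{co:gauss}, the range $1/4\le v\le1$ contributes at most
\begin{equation*}
\frac{2^c}\rho\sum_{a\ne0}e^{-\pi\rho^2a^2/4}\sum_{x\in\Lambda}e^{-\pi|x+a\xi|^2/4}\le\frac{2^{c+1}A^c}{\rho^2}.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{th:stable}
Let $C_0:=100(100A)^3$, and let $\varphi$ be $\delta$-admissible on the stable Narain lattice $\Lambda$ of charge $c\ge3$. Then there is a null vector $x\in\Lambda$ with $\varphi(x)>0$ and $|x|\le C_0\sqrt c\,\delta^{-1/(c-2)}$.
\end{theorem}

\begin{proof}
Put
\begin{align*}
R:=C_0\delta^{-1/(c-2)},\qquad\rho:=\sqrt c/R,\qquad\mathcal E:=16A^cR^2.
\end{align*}
By Bochner's theorem, $\varphi(x)=\int\ee(B(x,\xi))\,d\mu(\xi)$, where $\mu$ is a probability measure on a fundamental parallelepiped of $\Lambda$ containing $0$, and $\mu(\{0\})\ge\delta$. Let $T(\rho)$ and $M(\rho)$ be the $\mu$-averages of \eqref{eq:T} and \eqref{eq:M}. Then
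\begin{align*}
T(\rho)=\sum_{d\ne0}\ \sum_{\substack{x\in\Lambda\\Q(x)=0}}h_\rho(d,x)\varphi(dx)
\end{align*}
is a sum of nonnegative terms. Since $1/\rho\le R$, Theorem \ref{th:unfold} and Lemma \ref{le:half}~(iii) give
\begin{align}\label{eq:TM}
M(\rho)\le T(\rho)+\mathcal E,\qquad T(\rho/2)\le2^c\big(M(\rho)+2\mathcal E\big).
\end{align}

Suppose that $\varphi$ vanishes on all null vectors of length at most $R\sqrt c$. Then every nonzero term of $T(\rho)$ with $x\ne0$ has $\rho|dx|>c$. By Lemma \ref{le:half}~(i) and (ii),
\begin{align*}
T(\rho)\le\mathcal E+2^{c/2}e^{-\pi c}\,T(\rho/2).
\end{align*}
We combine this with \eqref{eq:TM} and use $2^{3/2}e^{-\pi}<1/2$. The result is $M(\rho)\le3\mathcal E+M(\rho)/2$. As $M(\rho)$ is finite, we obtain $M(\rho)\le6\mathcal E$.

On the other hand, $M(\rho)\ge\delta M(\rho,0)$ by positivity. Keeping only the triples $(\pm1,0,0)$, we find that
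\begin{align*}
M(\rho,0)\ge\frac2\rho\int_{R^2/4}^{R^2}v^{(c-3)/2}e^{-\pi\rho^2v}\,dv\ge\frac{12}{\sqrt c}\Big(\frac R{2e^\pi}\Big)^c\ge\Big(\frac R{100}\Big)^c.
\end{align*}
Therefore $C_0^{c-2}=\delta R^{c-2}\le96(100A)^c$. This contradicts the definition of $C_0$, because $3(c-2)\ge c$.
\end{proof}

\section{Bounds for null vectors}\label{sec:proofs}

\subsection{Dense sets --- Theorem \ref{th:dense}}

Choose a sequence of growing balls along which $X$ has density $\delta$ and every set $X\cap(X+x)$, with $x\in\Lambda$, has a density. Denote the latter density by $\delta\varphi(x)$. For $x_i\in\Lambda$ and complex numbers $z_i$, the function $\sum_iz_i1_{X+x_i}$ has mean $\delta\sum_iz_i$ and mean square $\delta\sum_{i,j}z_i\overline{z_j}\varphi(x_i-x_j)$. So $\varphi$ is $\delta$-admissible by the Cauchy--Schwarz inequality. Its support lies in $X-X$.

Let $I$, $k$ and $\Lambda_1$ be as in Section \ref{sec:stable}, and put $R:=2\delta^{-1/(c-2)}\ge2$. If some nonzero $x\in I$ has $\varphi(x)>0$ and $|x|\le R\sqrt c$, we are done. Otherwise, Lemma \ref{le:descent} gives a $\delta_1$-admissible function $\varphi_1$ on $\Lambda_1$, where
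\begin{align*}
\delta_1=\delta R^k=2^{c-2}R^{-(c_1-2)},\qquad c_1:=c-k.
\end{align*}
Since $\delta_1\le1$, we must have $c_1\ge3$. Also, $\delta_1^{-1/(c_1-2)}\le R$. As $\Lambda_1$ is stable, Theorem \ref{th:stable} gives a null vector $w\in\Lambda_1$ with $\varphi_1(w)>0$ and $|w|\le C_0R\sqrt c$. By Lemma \ref{le:descent} and \eqref{eq:split}, it lifts to a null vector $x\in\Lambda$ with $\varphi(x)>0$ and $|x|^2\le(C_0^2+1)R^2c$. This proves \eqref{eq:dense} with $C=4(C_0^2+1)$.\qed

\subsection{The scalar gap --- Theorem \ref{th:gap}}

Here $n=2c$ and $D=1$. Since $\binom nc\ge2^n/\sqrt{2n}$, Lemma \ref{le:Omega} gives
\begin{align}\label{eq:Omega-c}
\Omega^2\ge\frac{\sqrt2\,\big(2\beta(\alpha)\big)^n}{\kappa(1+\kappa)^2\,n}.
\end{align}

\subsubsection{Part \textup{(i)}}

There is a prime power $m$ with $c/3\le m\le c/2$. For $4\le c\le75$, one of $2,3,5,7,11,17,25$ will do. For larger $c$, we use Nagura's theorem \cite{Nag} that there is a prime between $s$ and $6s/5$ whenever $s\ge25$.

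Now $1/6\le\alpha\le1/4$ and $\kappa\le1/5$. By \eqref{eq:beta} and concavity, $2\beta(\alpha)>1.09$. So \eqref{eq:Omega-c} yields
\begin{align*}
\Omega^2>4.9\cdot\frac{1.09^n}n\ge4.9\,e\log1.09>1.
\end{align*}
Theorem \ref{th:count} gives a null vector with $|w|^2<4m\le2c$.\qed

\subsubsection{Part \textup{(ii)}}

Let $\eta:=0.47$. Suppose that, for arbitrarily large $c$, there is a Narain lattice in which every null vector has $|w|^2>\eta n$. We show that the sum in \eqref{eq:count} then tends to zero.

Put $Z(s):=\sum_{x\in\Lambda}e^{-\pi s|x|^2}$ and $t:=2\pi\eta$. By Poisson summation, $s^cZ(s)=Z(1/s)$, and this is increasing in $s$. Hence the mean of $|x|^2$ under the weights $e^{-\pi t|x|^2}$ is at most $n/(2\pi t)$, as observed by Banaszczyk \cite{Ban}. By Markov's inequality, at least half of $Z(t)$ comes from the vectors with
\begin{align*}
|x|^2\le k_0:=\lceil n/(\pi t)\rceil.
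\end{align*}
Since $4/(\pi t)<0.44$, we have $4k_0<\eta n$ for large $n$. No two of these vectors can then have a null difference.

We count them by an argument that Regev and Stephens-Davidowitz \cite{RS2} used for definite lattices. Fix integers $0\le k\le k_0$ and $j$ with $|j|\le k/2$, and consider the $x\in\Lambda$ with $|x|^2\le k$ and $Q(x)=j$. For two such vectors, $B(x,y)$ is an integer in $[-k,k]$, and it equals $2j$ exactly when $x=y$. The polynomials
\begin{align*}
y\longmapsto\prod_{|i|\le k,\ i\ne2j}\big(B(x,y)-i\big)
\end{align*}
are therefore linearly independent, and they have degree at most $2k$. Summing over $j$, we see that at most $(k+1)\binom{n+2k}n$ lattice vectors have $|x|^2\le k$. Consequently,
\begin{align}\label{eq:Z}
Z(t)\le2\sum_{k=0}^{k_0}(k+1)\binom{n+2k}ne^{-\pi t(k-1)}=O\Big(n\big(1-e^{-\pi t/2}\big)^{-n}\Big).
\end{align}

By the prime number theorem, we can choose a prime $m$ with $m/n\to2/15$. For large $n$, the function $s\mapsto(1-s/(4m))_+^ce^{\pi s/t}$ is nonincreasing on $s\ge\eta n$, because $c/(4m-\eta n)>7>\pi/t$. Hence the sum over null vectors in \eqref{eq:count} is at most
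\begin{align*}
\Big(1-\frac{\eta n}{4m}\Big)^ce^cZ(1/t)=\Big(1-\frac{\eta n}{4m}\Big)^c(2\pi e\eta)^cZ(t).
\end{align*}
This tends to zero by \eqref{eq:Z}, since
\begin{align*}
\Big(1-\frac{15\eta}8\Big)\cdot2\pi e\eta\cdot\big(1-e^{-\pi^2\eta}\big)^{-2}<0.119\cdot8.03\cdot1.02<0.98.
\end{align*}
Thus \eqref{eq:count} gives $\Omega\le1+o(1)$. But \eqref{eq:beta} and \eqref{eq:Omega-c} show that $\Omega\to\infty$, a contradiction.\qed

\subsection{Other signatures --- Theorem \ref{th:signature}}

Since $D\ge1$, the hypothesis forces $n\ge4$. Let $m$ be the power of $2$ with $n/4<m\le n/2$. Then $\kappa\le1/3$, and $\beta(\alpha)>0.61$ by \eqref{eq:beta} and concavity. We use Lemma \ref{le:Omega} together with $\log(61/60)>1/61$ and $e^{s}\ge\sqrt{2es}$ for $s\ge0$. This gives
\begin{align*}
\frac{\Omega^2}D\ge\frac{27}{8\sqrt n}\Big(\frac{61}{60}\Big)^n\ge\frac{27}8\sqrt{\frac{2e}{61}}>1.
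\end{align*}
By Theorem \ref{th:count}, there is a null vector with $|x|^2<4m\le2n$.\qed

\subsection{Split forms --- Corollary \ref{co:split}}

Let $\Gamma$ be split of discriminant $D$, and let $\Lambda\supset\Gamma$ be a maximal even lattice. The maximal even lattices in a rational quadratic space form a single genus \cite[Theorem 91:2]{OM}. Our space is a sum of hyperbolic planes, so $\Lambda$ is a Narain lattice. The sublattice $\Gamma$ has density $D^{-1/2}$ in $\Lambda$, and Theorem \ref{th:dense} gives the first bound in (i). The second holds because
\begin{align*}
D^{1/(c-2)-1/c}\le e^{2c/(c-2)}\le e^6.
\end{align*}

For (ii), the Conway--Thompson theorem \cite[Chapter II, \S9]{MH} provides, for $8\mid c$, a positive definite even unimodular lattice $L$ of rank $c$ whose minimal squared length is at least an absolute positive multiple of $c$. The lattice $L\oplus jL\subset\R^c\oplus\R^c$ is even and has discriminant $j^{2c}$. It is split, as it contains the diagonal copy of $jL$. Each of its null vectors has $x_R\ne0$ and $|x|^2=2|x_R|^2\ge C'cj^2$.\qed

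\section{Conclusion}

The largest scalar gap of a Narain lattice grows linearly with the charge. More precisely, \eqref{eq:known} and Theorem \ref{th:gap} give
\begin{align*}
\frac1{2\pi e}\le\liminf_{c\to\infty}\frac{S(c)}c\le\limsup_{c\to\infty}\frac{S(c)}c\le0.47.
\end{align*}
The two methods of Section \ref{sec:outline} serve different purposes.
\begin{enumerate}[label=(\thesection.\arabic*),leftmargin=*]
\item Theorem \ref{th:count} is a finite criterion. For a given signature and discriminant, it reduces the search for a bound to comparing a volume with a sum of two binomial coefficients.
\item Theorem \ref{th:unfold} is uniform in the character $\xi$. It therefore applies to sublattices of any index and to sets of any positive density. The resulting constant depends on Theorem \ref{th:cover}, and we have not computed it.
\end{enumerate}

Two questions are not answered here. First, can the exponent $2/(c-2)$ in Theorem \ref{th:dense} be replaced by $2/c$ while keeping a constant linear in $c$? The loss comes from the error terms of size $\rho^{-2}$ in Section \ref{sec:theta}. It affects the order of the bound only when $\log(1/\delta)$ is much larger than $c^2$.

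Second, does $S(c)/c$ converge, and is $S(c)$ asymptotic to the largest gap with unrestricted spin? The lower bound above makes no use of the condition $Q(x)=0$, while our upper bound is about eight times as large.

\end{document}
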